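\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Lax representations and degree growth for\\
rational solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbf{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}
\maketitle
\tableofcontents
\newpage

\begin{abstract}
A birational solution of the set-theoretical Yang--Baxter equation on
an algebraic variety $X$ is called non-degenerate, or quadrirational,
if it makes the points of $X$ act on $X$ by birational maps from both
sides. We prove that every such solution, in any dimension, has a Lax
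representation, which can be found by differentiating the solution.
The group generated by the action is, up to a cyclic quotient,
algebraic on the base and on the fibres of an invariant fibration. It
follows that degrees grow polynomially, apart from the growth of the
powers of one birational map of $X$. In particular, the transfer maps
of an involutive solution have zero algebraic entropy whenever that
one map does.
\end{abstract}

\section{Introduction}

Drinfeld \cite{Dr} proposed the study of those solutions of the
Yang--Baxter equation that are maps of sets. Lu, Yan and Zhu
\cite{LYZ1} produced such solutions from factorizations of groups,
extending a construction of Weinstein and Xu \cite{WX}. Conversely,
every non-degenerate solution is governed by a group acting on the
underlying set \cite{ESS,LYZ2,So}. For a finite set this action
factors through a finite group.

The solutions that occur in integrable systems are birational maps of
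algebraic varieties. Etingof \cite{Et} extended the group-theoretical
description to this case. The group is then a group of birational
maps, and the description does not limit its size. The familiar
examples are much more special, for they come from refactorizing a
product of two matrices that depend on a spectral parameter. This
leads to two questions. Does every solution have such a Lax
representation? Are the commuting transfer maps, which Veselov
\cite{Ve} attached to a solution, integrable? Suris and Veselov
\cite{SV} found Lax matrices under the assumption that the solution is
already given by the action of a matrix group. The assumption holds
for the quadrirational maps of ${\bf P}^1\times{\bf P}^1$, studied in
\cite{ABS,PSTV}. The growth of degrees, which is the standard
algebraic test of integrability \cite{BV}, has been analysed for
particular equations, for example in \cite{TGR,RT}. We know of no
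general result on either question in higher dimension.

In this paper we treat all non-degenerate rational solutions. We
construct a variety of spectral parameters, which the solution may
move, and a Lax matrix that is faithful up to a centralizer (Theorem
\ref{structure}). We deduce that the only possible source of
superpolynomial degree growth is the iteration of one birational map,
and that this map can be chosen freely among those by which the
points of the variety act (Theorem \ref{growth}). For involutive
solutions this gives an exact criterion for polynomial growth on the
lattice, and the criterion implies zero entropy for all transfer maps
(Theorem \ref{transfer}). We do not treat degenerate solutions, and we
make no claim about Liouville integrability.

The starting point is an identity between spaces of rational vector
fields (Proposition \ref{tangent}), whose moving poles supply the
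spectral parameter. The idea that a map is its own Lax pair is that of
\cite{SV}. Obtaining an algebraic group from a bound on dimensions
goes back to Weil \cite{We} and Ramanujam \cite{Ra}, and Cantat, Regeta
and Xie \cite{CRX} used it for commuting families of automorphisms.
Our way of counting transcendence degrees is borrowed from model
theory \cite{Pi}, but no model theory is needed.

\section{Rational solutions and Lax representations}
\label{sec_statement}

Let $X$ be an irreducible complex variety of dimension $d\geq 1$.
Since only its birational class matters, we take $X$ smooth and
projective. A {\em rational solution} is a birational map
\[
r:X\times X\rat X\times X,\qquad r(a,b)=(\sigma_a(b),\tau_b(a)),
\]
such that $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$. It is
{\em non-degenerate} if the maps $(a,b)\mapsto(a,\sigma_a(b))$ and
$(a,b)\mapsto(\tau_b(a),b)$ are also birational. We assume this
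throughout. A Yang--Baxter map with parameters is included by counting
the parameters among the coordinates of $X$.

We reserve the letters $u,v$ for $(u,v)=r(a,b)$. Each of the pairs
$(a,b)$, $(u,v)$, $(a,u)$, $(b,v)$ is then a birational system of
coordinates on $X\times X$. The first component of the braid relation
reads
\begin{equation}\label{rel}
\sigma_a\sigma_b=\sigma_u\sigma_v .
\end{equation}

A birational map $f$ of $X$ is a {\em member} of the family $\sigma$
if there are a smooth variety $X'$ birational to $X$ and a point
$a_0\in X'$ such that the map $(a,x)\mapsto(a,\sigma_a(x))$ of
$X'\times X$ is a local isomorphism at the generic point of
$\{a_0\}\times X$ and restricts there to $f$. Thus $\sigma_a$ is a
member for all $a$ in a dense open set $U\subset X$. A {\em word} is a
product of members and their inverses, and its {\em weight} is the sum
of the exponents. Let $G$ be the group generated by the $\sigma_a$,
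$a\in U$, and let $G^0$ consist of the words of weight zero in these
generators. Then $G^0$ is the smallest normal subgroup containing all
$\sigma_a\sigma_b^{-1}$, and $G/G^0$ is cyclic.

\begin{thm}\label{structure}
Let $r$ be a non-degenerate rational solution on $X$. After shrinking
$U$, there are a smooth projective variety $B$, a dominant rational
map $\pi:X\rat B$ with irreducible general fibre $X_\zeta$, birational
maps $\bs_a$ of $B$ with $\pi\sigma_a=\bs_a\pi$, and a rational map
$L:X\times B\rat GL_m(\C)$, with the following properties.

{\em (a)} The Lax equation
\begin{equation}\label{lax}
L(a,\bs_b\zeta)\,L(b,\zeta)=L(u,\bs_v\zeta)\,L(v,\zeta)
\end{equation}
holds. The maps $(\zeta,w)\mapsto(\bs_a\zeta,L(a,\zeta)w)$ define a
birational action of $G$ on $B\times\C^m$, and the kernel of this
action centralizes $G^0$.

{\em (b)} The maps $\bar g:B\rat B$ induced by the elements
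$g\in G^0$ have graphs of bounded degree.

{\em (c)} The maps $g:X_\zeta\rat X_{\bar g\zeta}$, for $g\in G^0$ and
$\zeta$ very general, have graphs of bounded degree.
\end{thm}

By Weil's regularization theorem \cite{We,HZ}, (b) says that $G^0$ acts
on $B$ through an algebraic group. If this action is trivial, then (c)
says in the same way that $G^0$ lies in an algebraic group over the
algebraic closure of $\C(B)$, that is, in a loop group. By (a), the Lax
representation of $G^0$ loses at most a central subgroup.

We now construct $B$ and $L$. Let $g_p$ be a rational family of
birational maps of $X$, with $p$ in a variety $P$. A tangent vector $w$
at a general point $p$ gives a rational vector field $\eta_g(w)$ on
$X$, defined by
\[
\eta_g(w)(g_p(x))=\partial_w g_p(x).
\]
For two families with the same parameters, the chain rule gives
\begin{equation}\label{chain}
\eta_{fg}=\eta_f+f_*\eta_g,\qquad \eta_{g^{-1}}=-(g^{-1})_*\eta_g .
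\end{equation}
Put $W_a=\eta_\sigma(T_aX)$. This is a space of rational vector fields
of dimension at most $d$.

\begin{prop}\label{tangent}
For general $(a,b)$ we have
\[
W_a+\sigma_{a*}W_b=W_a+W_{\sigma_a(b)} .
\]
\end{prop}

\pf We compute in two ways the image of $\eta_g$ for the family
$g=\sigma_a\sigma_b=\sigma_u\sigma_v$. In the coordinates $(a,b)$,
formula (\ref{chain}) shows that it is $W_a+\sigma_{a*}W_b$. Since
$(b,v)$ are also coordinates, the tangent space of the parameter
variety is $\ker db\oplus\ker dv$. On $\ker db$ the form $da$ is an
isomorphism and $\eta_g=\eta_\sigma(da)$. On $\ker dv$ the form $du$ is
an isomorphism and $\eta_g=\eta_\sigma(du)$. So the image is also
$W_a+W_u$. \done

We regard $\eta_\sigma(a,x)$ as a rational section of
$\Omega^1_X\boxtimes T_X$ on $X\times X$. A {\em mixed divisor} is an
irreducible component $I$ of its polar divisor that dominates both
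factors. There are finitely many of them. Put
\[
I_a=\{x:(a,x)\in I\},\qquad I^x=\{a:(a,x)\in I\}.
\]
The Chow coordinates of the divisors $I^x$ are rational functions of
$x$. We define $\C(B)$ to be the algebraic closure in $\C(X)$ of the
field that they generate, as $I$ runs over the mixed divisors. This
gives $\pi$, with irreducible general fibre. If there is no mixed
divisor, $B$ is a point. Finally, let $\hh$ be the $\C(B)$-linear span
of the spaces $W_a$ for very general $a$. We shall see that $\hh$ has a
finite basis $v_1,\dots,v_m$, and that $L$ can be defined by
\begin{equation}\label{defL}
d\sigma_a(v_j(x))=\sum_i L_{ij}(a,\pi x)\,v_i(\sigma_ax).
\end{equation}
Theorem \ref{structure} follows from Propositions \ref{poles} --
\ref{stable} of the next section.

Formula (\ref{defL}) shows how $L$ recovers the solution. Let
$K_x\subset\C^m$ be the space of linear relations among
$v_1(x),\dots,v_m(x)$. Then $K_{\sigma_ax}=L(a,\pi x)K_x$. Whenever $x$
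is determined by $(\pi x,K_x)$, the map $\sigma_a$ is therefore given
by the action of the matrix $L$ on a Grassmannian.

\section{Proof of the structure theorem}
\label{sec_proof}

Fix a countable algebraically closed field $k\subset\C$ over which
$X$, $r$, $B$, $\pi$ and the projective embeddings are defined. For
tuples $p,q$ of complex points of $k$-varieties, $\dim(p/q)$ is the
transcendence degree of $k(p,q)$ over $k(q)$, and $\acl(q)$ is the
algebraic closure of $k(q)$ in $\C$. We say that $p$ is
{\em independent} of $q$ over $s$ if $\dim(p/q,s)=\dim(p/s)$. This is
symmetric in $p$ and $q$. The {\em locus} of $p$ over $q$ is the
smallest subvariety through $p$ that is defined over $\acl(q)$, and $p$
is a {\em generic} point of it over $q$. If $q$ is not mentioned, it is
empty. Generic points of an irreducible $k$-variety are conjugate under
$\mathrm{Aut}(\C/k)$, and whatever is fixed by $\mathrm{Aut}(\C/k(q))$
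is defined over $k(q)$. The {\em code} of a projective variety is its
Chow point, which generates its smallest field of definition.

\begin{lem}\label{code}
Let $V$ be irreducible with code $c$, let $e=\dim(c)$, and let
$x_1,x_2,\dots$ be independent generic points of $V$ over $c$. Then
$c\in\acl(x_1,\dots,x_e)$. If $V$ is a hypersurface of $X$ and
$e\geq1$, then $(x_1,\dots,x_e)$ is generic in $X^e$ and
$\dim(c/x_1,\dots,x_{e-1})=1$.
\end{lem}

\pf Adjoining $x_{j+1}$ lowers $\dim(c/x_1,\dots,x_j)$ by
\[
\dim(x_{j+1}/x_1,\dots,x_j)-\dim V .
\]
If this number is zero, then $V$ is the locus of $x_{j+1}$ over
$x_1,\dots,x_j$, so $c$ is already algebraic over these points. For a
hypersurface the number is at most one, with equality exactly when
$x_{j+1}$ is generic in $X$ over the earlier points. \done

\begin{prop}\label{poles}
For generic $a$, the map $\sigma_a\times\sigma_a$ permutes the mixed
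divisors, by a permutation that does not depend on $a$. Moreover
$\sigma_a$ descends to a birational map $\bs_a$ of $B$.
\end{prop}

\pf For generic $a$, the prime divisors along which some field in $W_a$
has a pole are defined over $\acl(a)$. Those not defined over $k$ are
exactly the components of the divisors $I_a$, with $I$ mixed.

Let $(b,x)$ be a generic point of a mixed divisor $I$, let $H$ be the
component of $I_b$ through $x$, and let $a$ be generic over $(b,x)$.
Since $x$ is generic in $X$ over $a$, the map $\sigma_a$ is a local
isomorphism at $x$. Hence $\sigma_{a*}W_b$ has a pole along the divisor
$H'=\sigma_a(H)$. This divisor contains $\sigma_ax$, which is generic
in $X$ over $a$. So $H'$ is not defined over $\acl(a)$, and $W_a$ has
no pole along it. By Proposition \ref{tangent}, $W_{\sigma_ab}$ has
one. Thus $(\sigma_ab,\sigma_ax)$ lies on a mixed divisor $I'$. The
point $(b,x)$ is generic in $I$ over $a$, and
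$\sigma_a\times\sigma_a$ is a local isomorphism there, so it maps $I$
birationally onto $I'$. The assignment $I\mapsto I'$ is injective,
hence a permutation. It is the same for all generic $a$, since these
are conjugate.

For $x$ generic over $a$, it follows that $(I')^{\sigma_ax}$ is the
strict transform of $I^x$ by $\sigma_a$. Its code lies in $k(a,\pi x)$,
so $\pi(\sigma_ax)\in\acl(a,\pi x)$. But $\pi(\sigma_ax)\in k(a,x)$,
and $k(a,\pi x)$ is algebraically closed in $k(a,x)$. Hence
$\pi(\sigma_ax)\in k(a,\pi x)$. The same argument applies to
$\sigma_a^{-1}$. \done

\begin{prop}\label{finite}
The space $\hh$ has finite dimension over $\C(B)$, and
$\sigma_{a*}\hh=\hh$ for generic $a$. Part {\em (a)} of Theorem
\ref{structure} holds for the matrix $L$ defined by $(\ref{defL})$.
\end{prop}

\pf The divisors $I^x$ are defined over $k(\pi x)$. So there is a
non-zero polynomial $q(a,\zeta)$ in affine coordinates of $a$, with
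coefficients in $k(B)$, such that $q(a,\pi x)$ vanishes on every mixed
divisor. For large $N$, the section $q^N\eta_\sigma$ has poles only
along divisors of the forms $D\times X$ and $X\times D$. It is
therefore regular on a product of two affine open sets, and
\[
q(a,\pi x)^N\,\eta_\sigma(a,x)=\sum_{i=1}^M\theta_i(a)\otimes v_i(x),
\]
with vector fields $v_i$ and linearly independent $1$-forms $\theta_i$,
all defined over $k$. For generic $a$, the function $q(a,\cdot)$ is a
non-zero element of $\C(B)$. Hence $\hh=\sum_i\C(B)v_i$, and $\hh$ is
spanned by the $W_b$ with $b$ in any Zariski dense set of generic
points. After discarding some of the $v_i$, we have a basis
$v_1,\dots,v_m$.

Fix a generic $a$ and let $b$ run over the points that are generic over
$a$. By Proposition \ref{poles}, $\sigma_{a*}$ is semilinear with
respect to an automorphism of $\C(B)$. By Proposition \ref{tangent},
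$\sigma_{a*}W_b\subset\hh$. So $\sigma_{a*}\hh\subset\hh$, and equality
holds by dimension. Now (\ref{defL}) determines an invertible matrix
$L(a,\cdot)$. By uniqueness its entries lie in $k(a)(B)$, so $L$ is a
rational map on $X\times B$. We shrink $U$ so that $\bs_a$ and
$L(a,\cdot)$ are defined and invertible, and (\ref{defL}) holds, for
all $a\in U$. Then $G$ acts on the pair $(\C(B),\hh)$. This is the
action in (a), and (\ref{lax}) follows from (\ref{rel}).

Suppose that $g\in G$ acts trivially. Then $g_*$ fixes $\hh$ pointwise,
so the families $\sigma_a$ and $g\sigma_ag^{-1}$ have the same form
$\eta$. By (\ref{chain}), the family $\sigma_a^{-1}g\sigma_ag^{-1}$ has
$\eta=0$, so it is constant. Thus $g$ commutes with every
$\sigma_a\sigma_b^{-1}$. The kernel is normal in $G$, so it centralizes
$G^0$. \done

A word $\sigma_{a_1}^{\pm1}\cdots\sigma_{a_n}^{\pm1}$ is {\em generic}
if its tuple of {\em letters} $(a_1,\dots,a_n)$ is generic in $X^n$.
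Relation (\ref{rel}) can be written as
$\sigma_a^{-1}\sigma_u=\sigma_b\sigma_v^{-1}$, where both $(a,u)$ and
$(b,v)$ are coordinates. So adjacent opposite signs in a generic word
can be exchanged, and every generic word of weight zero and length $2n$
is equal to a generic word
\[
g_n=\sigma_{a_1}\sigma_{b_1}^{-1}\cdots\sigma_{a_n}\sigma_{b_n}^{-1}.
\]
By Proposition \ref{poles}, $g_n\times g_n$ preserves each mixed
divisor. Let $p$ denote the letters of $g_n$, and let $\zeta\in B$ be
generic over $p$. Let $c_n$ be the code of the graph of
$g_n:X_\zeta\rat X_{\bar g_n\zeta}$, and let $\bar c_n$ be the code of
the graph of $\bar g_n:B\rat B$.

\begin{prop}\label{fibre}
We have $\dim(c_n)\leq\dim B+m$ for all $n$.
\end{prop}

\pf Write $g=g_n$, and let $x=(x_1,\dots,x_e)$ be independent generic
points of $X_\zeta$ over $(p,\zeta)$. The pairs $(x_i,gx_i)$ are
independent generic points of the graph. For $e$ large, Lemma
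\ref{code} gives $c_n\in\acl(x,gx)$.

Since $p$ is generic over $(\zeta,x)$, the number $\dim(gx/\zeta,x)$ is
the rank at $p$ of the differential of $p\mapsto gx$. By (\ref{chain})
and Proposition \ref{finite}, $\eta_g(w)=\sum_j\lambda_j(w)v_j$, where
the $\lambda_j:T_pX^{2n}\to\C(B)$ are linear maps defined over $k(p)$.
Hence
\[
\partial_w(gx_i)=\sum_{j=1}^m\lambda_j(w)(\bar g\zeta)\;v_j(gx_i).
\]
The $m$ coefficients do not depend on $i$, so the rank is at most $m$.
As $c_n\in k(p,\zeta)$ is independent of $x$ over $\zeta$, we get
$\dim(c_n/\zeta)\leq m$. \done

\begin{prop}\label{base}
The numbers $\dim(\bar c_n)$ are bounded.
\end{prop}

\pf Write $g=g_n$. We shall find a tuple $s$, of a size that does not
depend on $n$, such that $\bar g$ is determined by $s$ and $gs$ up to
finitely many choices. Every point below is chosen generically over
all earlier choices, including $p$.

Choose $x\in X$. Let $I$ be a mixed divisor and let $\alpha$ be the
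code of a component of $I^x$. Put $l=\dim(\alpha)$ and choose points
$y_1,\dots,y_l$ on this component. Each $(y_i,x)$ is generic in $I$.
Let $\beta_i\in\acl(y_i)$ be the code of the component of $I_{y_i}$
through $x$, and put $e=\dim(\beta_i)\geq1$. Choose a tuple $t_i$ of
$e-1$ further points on the hypersurface with code $\beta_i$. Let $C_i$
be the locus of $\beta_i$ over $t_i$. Lemma \ref{code}, applied to the
$e$ points $(t_i,x)$, shows that
\begin{equation}\label{curve}
\mbox{$t_i$ is independent of $x$},\qquad \dim C_i=1,\qquad
\beta_i\in\acl(t_i,x).
\end{equation}
We also claim that
\begin{equation}\label{alpha}
\alpha\in\acl(\beta_1,\dots,\beta_l).
\end{equation}
Write $y=(y_i)$ and $\beta=(\beta_i)$. Since
$\dim(x/y_i)=d-1=\dim(x/\beta_i)$, the point $y_i$ is independent of
$x$ over $\beta_i$. The $y_i$ are independent over $x$, so
\[
\dim(y/\beta,x)=\sum_i\dim(y_i/\beta_i,x)=\sum_i\dim(y_i/\beta_i)
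\geq\dim(y/\beta).
\]
Thus $y$ is independent of $x$ over $\beta$. But $\alpha$ lies in
$\acl(x)$, and in $\acl(y)$ by Lemma \ref{code}. This proves
(\ref{alpha}).

Choose a triple $\gamma_i$ of points on $C_i$. Carry out all these
choices for every $I$ and every component of $I^x$, and let $s$ consist
of all the $t_i$ and $\gamma_i$. The pair $(s,x)$ is independent of
$p$. The blocks $(t_i,\gamma_i)$ are independent of each other over
$x$, and each is independent of $x$ by (\ref{curve}). So $s$ is
independent of $x$, and $x$ is generic over $(p,s)$.

Each chosen point of $X$ is generic in $X$ over $p$. Hence $g$ acts on
these points, and it acts on the hypersurfaces and their codes by
strict transform. Since $g\times g$ preserves $I$, the data
$gx,g\alpha,gy_i,g\beta_i,gt_i$ form a configuration of the same kind,
and (\ref{curve}) and (\ref{alpha}) hold for them too. In particular,
the locus $C_i'$ of $g\beta_i$ over $gt_i$ is a curve. Since
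$k(p,\beta_i)=k(p,g\beta_i)$, and $\beta_i$ is generic in $C_i$ over
$(p,t_i)$, the map $g$ induces a birational map $C_i\rat C_i'$. It
takes $\gamma_i$ to $g\gamma_i$. Only finitely many birational maps
between two curves take three given smooth points to three given smooth
points. So this map is defined over $\acl(s,gs)$, and
\[
g\beta_i\in\acl(s,gs,\beta_i)\subset\acl(s,gs,x).
\]
By (\ref{alpha}), $g\alpha\in\acl(s,gs,x)$. Here $g\alpha$ runs over
the codes of all components of all $I^{gx}$. Therefore
$\pi(gx)\in\acl(s,gs,x)$.

As $x$ is generic over $(p,s)$, the graph of $\pi g$ is now the locus
of $(x,\pi gx)$ over $(s,gs)$. Hence $\bar c_n\in\acl(s,gs)$. Finally,
$\bar c_n\in k(p)$ is independent of $s$, so
$\dim(\bar c_n)\leq\dim(gs/s)$. This is bounded independently of $n$.
\done

\begin{prop}\label{stable}
Let ${\cal G}_n$ and $\bar{\cal G}_n$ be the loci of $c_n$ and
$\bar c_n$. For all large $n$ we have ${\cal G}_{n+2}={\cal G}_n$ and
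$\bar{\cal G}_{n+2}=\bar{\cal G}_n$. Parts {\em (b)} and {\em (c)} of
Theorem \ref{structure} hold.
\end{prop}

\pf Let $h=\sigma_a\sigma_b^{-1}$, with $q=(a,b)$ generic over
$(p,\zeta)$, and take $g_{n+1}=hg_n$. The graphs with codes $c_n$ and
$c_{n+1}$ are strict transforms of each other under $id\times h$, so
$k(q,c_n)=k(q,c_{n+1})$. Hence
\[
\dim{\cal G}_{n+1}\geq\dim(c_{n+1}/q)=\dim(c_n/q)=\dim{\cal G}_n .
\]
By Proposition \ref{fibre}, equality holds for all large $n$. Then
$c_{n+1}$ is generic in ${\cal G}_{n+1}$ over $q$. Now
$h^{-1}=\sigma_b\sigma_a^{-1}$ is a generic word of the same form as
$h$. So composing with $h^{-1}$ takes $c_{n+1}$ to a generic point of
${\cal G}_{n+2}$. That point is $c_n$, and therefore
${\cal G}_{n+2}={\cal G}_n$. The same argument, with Proposition
\ref{base}, applies to $\bar{\cal G}_n$.

Thus the graphs coming from generic words of weight zero have only
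finitely many degrees. Any element of $G^0$ is obtained from such a
word by specializing its letters to points of $U$. Its graph, on $B$ or
on a very general fibre, is a component of a limit of the generic
graphs, so its degree is no larger. \done

This completes the proof of Theorem \ref{structure}. For solutions
without singularities, such as polynomial ones, the conclusion is
simpler.

\begin{cor}
Suppose that $(a,x)\mapsto(a,\sigma_ax)$ is an automorphism of
$X_0\times X_0$ for some dense open set $X_0\subset X$. Then $B$ is a
point, and $G^0$ is contained in an algebraic group acting birationally
on $X$.
\end{cor}

\pf The section $\eta_\sigma$ is regular on $X_0\times X_0$, while a
mixed divisor would meet this set. So $B$ is a point. Apply (c) and
Weil's theorem. \done

\section{Comparing degrees}
\label{sec_degrees}

Each projective variety $V$ is given a very ample class $A_V$. The
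{\em degree} of a rational map $P:V\rat Y$, with $V$ smooth, is
\[
\deg P=P^*A_Y\cdot A_V^{\dim V-1},
\]
and is zero if $V$ is a point. The {\em partial degrees} of a map on a
product are the degrees obtained by fixing all variables but one at
general values. The letters $C$ and $c$ denote constants that may
change from line to line.

\begin{thm}\label{growth}
Let $r$ be a non-degenerate rational solution. There are constants
$C,c$ such that every word $g$ of length $n\geq1$ and weight $j$
satisfies
\[
\deg g\leq C\,n^c\,\deg(f^j)
\]
for every member $f$. In particular, words of weight zero have
polynomially bounded degree, and the powers of any two members grow at
the same rate up to a polynomial factor.
\end{thm}

We first record two facts about degrees. The case $N=1$ of the second
is the usual submultiplicativity \cite{DS,Da}.

\begin{lem}\label{deg}
{\em (a)} The degree of a word is at most that of the generic word with
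the same exponents.

{\em (b)} Let $X_1,\dots,X_N$ be taken from a fixed finite list of
smooth projective varieties. Let $\Phi:\prod X_i\rat Y$ have partial
degrees at most $\delta$, and let $P=(P_i):V\rat\prod X_i$. If $\Phi$ is
regular at the generic point of the image of $P$, then
\[
\deg(\Phi P)\leq C\,N\,\delta\sum_i\deg P_i ,
\]
where $C$ depends only on the list.
\end{lem}

\pf For (a), regard the word as a rational map on the product of $X$
with a smooth variety of letters. It is regular at the generic point of
the special fibre. The pull-back of a general hyperplane has the same
degree on all fibres. On the special fibre it can only acquire a fixed
part, whose removal lowers the degree.

For (b), let $D$ be the pull-back of a general hyperplane by $\Phi$. It
does not contain the image of $P$, and $\deg(\Phi P)$ is at most the
degree of $P^*D$. By the K\"unneth formula, the class of $D$ is
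$\sum_iD_i+\sum_{i<j}D_{ij}$, with $D_i\in H^2(X_i)$ and
$D_{ij}\in H^1(X_i)\otimes H^1(X_j)$. The class $D_i$ is effective, of
degree at most $\delta$. On a general slice $X_i\times X_j$ we obtain
the effective class $D_i+D_j+D_{ij}$. Its degree is at most $C\delta$,
because $D_{ij}$ does not contribute. On a fixed variety, the norm of
an effective class is bounded by a multiple of its degree. So all $D_i$
and $D_{ij}$ have norm at most $C\delta$. For a larger $C$, the classes
$C\delta A_{X_i}-D_i$ and $C\delta(A_{X_i}+A_{X_j})-D_{ij}$ are then
nef, and so is $CN\delta\sum_iA_{X_i}-D$. Evaluate this class on the
image of a general curve cut out on $V$ by hyperplanes. \done

\noindent{\em Proof of Theorem \ref{growth}}: By Proposition
\ref{stable}, there is an even $n_0$ such that ${\cal G}_n={\cal G}$
and $\bar{\cal G}_n=\bar{\cal G}$ for all even $n\geq n_0$. Let $n$ be
such a number, and let $g$ and $g'$ be generic words of the form $g_n$
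with independent letters. The maps $\bar g$ that arise in this way are
all conjugate over $k$, so $\deg\bar g$ does not depend on $n$.

Let $c_g(\zeta)$ be the code of $g|_{X_\zeta}$. It defines a rational
map $c_g$ from $B$ to a projective space containing ${\cal G}$. Put
$h_n=\deg c_g$. We shall compare $h_{2n}$ with $h_n$.

A generic point of ${\cal G}$ is the code of a map between two fibres,
and it determines their base points. This gives rational source and
target maps ${\cal G}\rat B$. The generic fibre of the source map is
geometrically irreducible, because it is parametrized by the letters.
So, for $\zeta$ generic over the letters of $g$ and $g'$, the pair
$(c_{g'}(\bar g\zeta),c_g(\zeta))$ is a generic point of a $k$-variety
that does not depend on $n$, namely the main component of
${\cal G}\times_B{\cal G}$. The pair determines the code of the
composite map. Hence there is one rational map $\Psi$, independent of
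$n$, with
\[
c_{g'g}(\zeta)=\Psi(c_{g'}(\bar g\zeta),c_g(\zeta)).
\]
In the same way, there is one rational map $\Phi$ with
\[
g(x)=\Phi(c_g(\pi x),x).
\]
Extend $\Psi$ and $\Phi$ to the ambient products of projective spaces,
regularly at the generic points in question. Lemma \ref{deg}(b) gives
\[
h_{2n}\leq C(h_n\deg\bar g+h_n)\leq C'h_n,\qquad
\deg g\leq C(h_n+1).
\]
Therefore $\deg g_n\leq Cn^c$ when $n/n_0$ is a power of $2$.

Any word of weight zero can be lengthened, by appending factors
$ff^{-1}$, to one of length $2n$ with $n$ of this form. By Lemma
\ref{deg}(a), this proves the theorem for $j=0$. In general, $gf^{-j}$
has weight zero and at most twice the length of $g$, and
$\deg g\leq C\deg(gf^{-j})\deg(f^j)$. \done

\section{Involutive solutions}

Now let $r^2=id$. The maps $s_i=r_{i,i+1}$ define a birational action
of the symmetric group $S_N$ on $X^N$. It describes the evolution of
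arbitrary initial data through a region of the lattice whose vertices
carry the map $r$. For periodic data of period $n\geq2$, we adjoin the
cyclic shift $\omega$ of $X^n$ to $s_1,\dots,s_{n-1}$ and obtain an
action of $S_n\ltimes{\bf Z}^n$. The standard generators of ${\bf Z}^n$
act by the commuting {\em transfer maps} of \cite{Ve}. The
{\em algebraic entropy} of a birational map $T$ is
$\lim\frac1j\log\deg T^j$.

\begin{thm}\label{transfer}
Let $r$ be an involutive non-degenerate rational solution, let $f$ be
any member of its family $\sigma$, and put
$d_N=\max_{|j|\leq N}\deg f^j$.

{\em (a)} Every component $X^N\rat X$ of every element of $S_N$ has
partial degrees at most $CN^cd_N^2$. At least one of these partial
degrees is $\geq\deg f^{N-1}$.

{\em (b)} For each $n\geq 2$, a product of $\ell\geq1$ of the maps $s_i$
and $\omega^{\pm1}$ on $X^n$ has degree at most
$C_n\ell^cd_{2\ell+1}^2$.

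Consequently, degrees on the lattice grow polynomially if and only if
the degrees of the powers of $f$ do. In that case, for instance when
the identity is a member, the iterates of all transfer maps have
polynomially growing degrees. If $f$ has zero algebraic entropy, then
so have all transfer maps.
\end{thm}

\pf By Theorem \ref{growth}, all words of length at most $N$ have
degree at most $\delta=CN^cd_N$. We use the birational change of
variables of \cite{ESS},
\[
J(a_1,\dots,a_N)=(z_1,\dots,z_N),\qquad
z_j=\sigma_{a_1}\cdots\sigma_{a_{j-1}}(a_j).
\]
Involutivity gives $\sigma_u(v)=a$. Together with (\ref{rel}), this
shows that $Js_iJ^{-1}$ is the transposition of $z_i$ and $z_{i+1}$.

The components of $J$ have partial degrees at most $C\delta$. Indeed,
$z_j$ depends on $a_j$ through a word. For $i<j$, it depends on $a_i$
through a map $a_i\mapsto\sigma_{a_i}(x)$ of fixed degree, followed by
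the word $\sigma_{a_1}\cdots\sigma_{a_{i-1}}$.

The same bound holds for $J^{-1}$. The component $a_j$ depends on $z_j$
through a word. For $j\geq 2$, the word
$w=\sigma_{a_1}\cdots\sigma_{a_{j-2}}$ depends only on
$z_1,\dots,z_{j-2}$, and
\[
a_j=\sigma_{a_{j-1}}^{-1}(w^{-1}z_j),\qquad a_{j-1}=w^{-1}z_{j-1}.
\]
So the degree of $a_j$ in $z_{j-1}$ is at most $C\delta$. Since
$s_1,\dots,s_{j-2}$ do not change $a_j$, this component is symmetric in
$z_1,\dots,z_{j-1}$. The bound therefore holds in each of these
variables.

An element of $S_N$ acts as $J$, followed by a permutation of the
variables, followed by $J^{-1}$. By Lemma \ref{deg}(b), its components
have partial degrees at most $CN^2\delta^2$. On the other hand, $z_N$
is the first component of $s_1\cdots s_{N-1}$, and its degree in $a_N$
is at least $\deg f^{N-1}$ by Lemma \ref{deg}(a). This proves (a).

For (b), extend a generic point of $X^n$ to a periodic sequence. Then
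$s_i$ applies $r$ at all positions congruent to $i$ modulo $n$, and
$\omega$ relabels the positions. Fix one entry of the result of $\ell$
steps, and retain only the applications of $r$ on which it depends.
This expresses the entry as a component of an element of $S_N$, with
$N\leq2\ell+1$, evaluated at $N$ consecutive terms of the sequence.
Every retained application acts on two cyclically adjacent entries of a
generic point of $X^n$, which form a generic point of $X\times X$. So
the component is regular at the point where it is evaluated. Now (b)
follows from (a) and Lemma \ref{deg}(b), with the $P_i$ the coordinate
projections of $X^n$.

The final assertions follow, since
$\deg f^{-j}\leq C(\deg f^j)^{d-1}$ by the Khovanskii--Teissier
inequalities; see \cite{Da}. \done

The condition on $f$ cannot be omitted. For any birational map $f$, the
formula $r(a,b)=(f(b),f^{-1}(a))$ defines an involutive non-degenerate
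solution. Its transfer maps act on each factor of $X^n$ by a non-zero
power of $f$, so they have positive entropy if $f$ is a H\'enon map.
Theorem \ref{transfer} says that the growth already visible in this
example is the only obstruction.

When all $\bs_a$ are the identity, the Lax matrix also gives conserved
quantities in the usual way. By (\ref{lax}), the characteristic
polynomial of $L(a_1,\zeta)\cdots L(a_n,\zeta)$ is invariant under the
$s_i$ and $\omega$, and hence under all transfer maps.

\section{An example}

Let $X$ be the plane, with points $a=(x,\alpha)$ and $b=(y,\beta)$.
Adler's map \cite{Ad} is the involutive solution
\[
r(a,b)=\left(\Bigl(x+\frac{\alpha-\beta}{x+y},\,\beta\Bigr),\;
\Bigl(y-\frac{\alpha-\beta}{x+y},\,\alpha\Bigr)\right).
\]
We run the construction of Section \ref{sec_statement} on it. Write
$(z,\zeta)$ for the image of $b$ under $\sigma_a$. Differentiating with
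respect to $\alpha$ and $x$, we find that $W_a$ is spanned by
\[
\frac{z-x}{\alpha-\zeta}\,\partial_z,\qquad
\Bigl(1-\frac{(z-x)^2}{\alpha-\zeta}\Bigr)\partial_z .
\]
The only mixed divisor is $\alpha=\zeta$. So $B$ is the $\zeta$-line,
the maps $\bs_a$ are trivial, and $\hh$ has the basis
$\partial_z,z\partial_z,z^2\partial_z$. The matrix $L$ is the image in
the adjoint representation of
\[
\begin{pmatrix}x&x^2+\alpha-\zeta\\ 1&x\end{pmatrix},
\]
which is the known Lax matrix of this map \cite{SV}. The space $K_b$
consists of the quadratic vector fields that vanish at $y$, so
$(\pi b,K_b)$ determines $b$.

In the coordinates $t=1/x$ and $\alpha'=\alpha+x^2$, the map $\sigma_a$
becomes
\[
(y,\beta)\mapsto\Bigl(\frac{y+t(\alpha'-\beta)}{1+ty},\,\beta\Bigr).
\]
At $t=0$ this is the identity. Hence the identity is a member, and
Theorem \ref{transfer} gives polynomial degree growth for the transfer
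maps of every period.

\end{document}
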